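\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the doubling of sets containing a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{d,k}$ be the largest constant such that $|A+A|\ge C_{d,k}|A|-o(|A|)$ for finite sets $A\subset\Z^d$ containing $\{0,1,\dots,k\}^d$. Lim, Mudgal, Pohoata and Shao determined $C_{d,1}$ and asked for the value in general. We prove that
\[
C_{d,k}=\min\Big\{\Big(\frac{2k+1}{k+1}\Big)^{l}\big((k+1)^j+2^r-1\big):\ j,l\ge0,\ r\ge1,\ j+l+r=d\Big\}
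\]
for all but finitely many pairs $(d,k)$. For the remaining pairs we determine $C_{d,k}$ up to a factor of $2$.
\end{abstract}
\maketitle

\section{Introduction}

A small configuration inside a finite set $A\subset\R^m$ can force the doubling $|A+A|/|A|$ to be large, however large $A$ is. By Freiman's lemma \cite{Fr}, a $d$-dimensional simplex forces doubling of order $d$. Green and Tao \cite{GT} showed that a $d$-dimensional parallelepiped forces doubling at least $2^{d/2}$. Lim, Mudgal, Pohoata and Shao \cite{LMPS} then found the optimal constant: a set containing such a parallelepiped satisfies
\begin{equation}\label{eq:lmps}
|A+A|\ge C_d(|A|-2^d)+3^d,\qquad
C_d=\begin{cases}2(3/2)^{d-1},&d\le5,\\ 2^{d/2+1}-1,&d\ge6\text{ even},\\ 3\cdot2^{(d-1)/2}-\frac32,&d\ge7\text{ odd}.\end{cases}
\end{equation}
They asked \cite[\S6]{LMPS} for the largest constant $C_{d,k}$ such that $|A+A|\ge C_{d,k}|A|-o_{d,k}(|A|)$ whenever $A\subset\Z^d$ contains the box $\{0,1,\dots,k\}^d$.

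To our knowledge, the best general bounds so far were $C_{d,k}\ge C_d$ and $C_{d,k}\ge2^d-O_d(1/k)$. The latter follows from the discrete Brunn--Minkowski theorem of van Hintum, Keevash and Tiba \cite{HKT}. Sharp results in the plane can be found in Grynkiewicz--Serra \cite{GS}. The opposite problem, about sets \emph{contained in} a box, was recently settled by Gon\c calves and Radchenko \cite{GR}.

Throughout, we write $[M]=\{0,1,\dots,M-1\}$ and
\[
n=k+1,\qquad \lambda=2-\frac1n,\qquad
F_{d,k}=\min_{\substack{j+l+r=d\\ j,l\ge0,\ r\ge1}}\lambda^l\,(n^j+2^r-1).
\]
Our main result answers the question outside a finite set of pairs.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ such that the following holds whenever $\max(d,k)\ge N$. If a finite set $A\subset\R^m$ contains $v_0+[n]\cdot v_1+\dots+[n]\cdot v_d$ with $v_1,\dots,v_d$ linearly independent, then
\begin{equation}\label{eq:main}
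|A+A|\ge F_{d,k}\,(|A|-n^d)+(2n-1)^d .
\end{equation}
Moreover, $C_{d,k}=F_{d,k}$.
\end{theorem}

The upper bound $C_{d,k}\le F_{d,k}$ holds for every pair, and comes from the sets
\begin{equation}\label{eq:ex}
A=[n]^d\cup\big(\{0\}^j\times[n]^l\times[M]^r\big).
\end{equation}
Indeed, $|A|=n^lM^r+O(1)$ as $M\to\infty$, while
\[
A+A=[2n-1]^d\cup\big([n]^j\times[2n-1]^l\times[M+k]^r\big)\cup\big(\{0\}^j\times[2n-1]^l\times[2M-1]^r\big)
\]
has $(2n-1)^l(n^j-1+2^r)M^r+O(M^{r-1})$ elements. When $k=1$, the three lines of \eqref{eq:lmps} are the terms with $(j,l,r)$ equal to $(0,d-1,1)$, $(\frac d2,0,\frac d2)$ and $(\frac{d-1}2,1,\frac{d-1}2)$. So $F_{d,1}=C_d$, and \eqref{eq:main} extends \eqref{eq:lmps}.

There is no condition on the relative size of $d$ and $k$, so for $k\ge N$ the problem is solved in every dimension. For $k\ge2^{d-1}$ we have $F_{d,k}=2\lambda^{d-1}$, while for fixed $k$ the constant has order $2^{d\log n/\log(2n)}$. We expect \eqref{eq:main} to hold for all pairs, but we do not prove this, and we have not computed $N$. The next estimate has no exceptions and allows unequal sides.

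\begin{proposition}\label{prop:two}
Let $2\le n_1\le\dots\le n_d$ and $E=\min_{0\le j<d}(n_1\cdots n_j+2^{d-j})$. Every finite set $A\subset\R^d$ containing $[n_1]\times\dots\times[n_d]$ satisfies $|A+A|\ge E|A|/2$. In particular, $F_{d,k}/2\le C_{d,k}\le F_{d,k}$ for all $d,k\ge1$.
\end{proposition}

The authors of \cite{LMPS} also asked about the analogous constant $K_d$ for sets containing the vertices of the permutohedron in $\Z^d$, and suspected that it is much larger than $C_{d-1}$. This is indeed the case.

\begin{corollary}\label{cor:perm}
We have $\log_2K_d=d-(1+o(1))\,d/\log_2d$.
\end{corollary}

\medskip
\noindent\textbf{Proof ideas.} The compressions and the block decomposition of \cite{LMPS} reduce Theorem~\ref{thm:main} to an inequality for real numbers. We call $(x_u)$ \emph{decreasing} if $x_u\ge x_v$ whenever $u\le v$ coordinatewise.

\begin{theorem}\label{thm:an}
Let $\max(d,k)\ge N$ and $d=q+r$ with $q\ge0$ and $r\ge1$. Let $(x_u)_{u\in[n]^q}$ be non-negative and decreasing, and put $y_w=\max_{u+v=w}(x_u+x_v)$. Then
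\[
\sum_{w\in[2n-1]^q}y_w^r\ \ge\ F_{d,k}\sum_{u\in[n]^q}x_u^r.
\]
\end{theorem}

There are two natural ways of writing $w=u+v$. One takes $u$ and $v$ as close together as possible, and accounts for the term $2^r$ in $F_{d,k}$. The other takes them as far apart as possible, and accounts for $n^j$. For $k=1$ a single decomposition does both jobs, which is the basis of the argument in \cite{LMPS}. For $k\ge2$ the two compete.

When $n\le2^{0.7d}$, we share out the sums between the two decompositions. The only delicate configurations are then handled by an exact one-dimensional inequality. When $n>2^{0.7d}$, pyramid-shaped sets come close to being extremal, and we need a stability argument. We cut the cube into rays ending at its top vertex. Along each ray, either $x$ is far from concave, which creates many extra sums, or it is nearly concave, and then the steps of the lattice create just enough.

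\medskip
\noindent\textbf{Organization of the paper.} In \S2 we prove Proposition~\ref{prop:two} and Corollary~\ref{cor:perm}, and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:an}. Four elementary lemmas are collected in \S3. The two ranges of $n$ are treated in \S4 and \S5, and \S6 contains some examples and open problems.

\section{Compressions and blocks}

\subsection*{Reduction to down-sets}
After an affine change of coordinates, the box in Theorem~\ref{thm:main} is $[n]^d\subset\R^d\subset\R^m$. A generic linear projection onto $\R^d$ is injective on $A$ and does not increase $|A+A|$, so we may take $m=d$.

The \emph{$i$-compression} of $A$ replaces the points of $A$ on each line parallel to $e_i$ by equally many points of that line, with $i$-th coordinates $0,1,2,\dots$. It preserves $|A|$ and does not increase $|A+A|$. Compressing in each coordinate in turn produces a \emph{down-set}, that is, a subset of $\Z_{\ge0}^d$ closed under decreasing coordinates (see \cite{GT} or \cite[\S2]{LMPS}). Compressions respect inclusion and fix the boxes $\prod[n_i]$. We may therefore assume that $A$, and hence $A+A$, is a down-set.

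We write $z(u)$ for the number of zero coordinates of a vector $u$. Floors, ceilings and positive parts of vectors are taken coordinatewise.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
To $a\in A$ attach the $2^{d-z(a)}$ points $w\ge0$ with $\lceil w/2\rceil=a$. These lie in $A+A$, and different $a$ give disjoint sets. The same is true of the points $w$ with $w_i=a_i+n_i-1$ when $a_i>0$ and $w_i\in[n_i]$ when $a_i=0$, of which there are at least $n_1\cdots n_{z(a)}$. Hence
\[
2|A+A|\ge\sum_{a\in A}\big(2^{d-z(a)}+n_1\cdots n_{z(a)}\big)\ge E|A|,
\]
where for $z(a)=d$ we used $n_1\cdots n_d+1\ge n_1\cdots n_{d-1}+2$. If all $n_i$ equal $n$, then $E\ge F_{d,k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Choose an affine map $\R^d\to\R^{d-1}$ which is injective on $A$ and which deletes the last coordinate on the hyperplane of the permutohedron. As observed in \cite[\S6]{LMPS}, compressions turn the vertex set into a box. Namely, compressing in the order $d-1,\dots,1$ gives the box with sides $d,\dots,2$. Thus $2K_d\ge\min_j((j+1)!+2^{d-1-j})$. Since $j!\ge2^d$ for $j\ge(1+\eps)d/\log_2d$ and large $d$, the lower bound follows.

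Conversely, add to the vertex set a large box in the lattice $\{a\in\Z^d:a_1=\dots=a_j=0,\ \sum a_i=0\}$. This lattice has rank $d-1-j$, and the vertices meet at most $d^j$ of its cosets. So $K_d\le d^j+2^{d-1-j}$, and we take $j=\lfloor d/\log_2(2d)\rfloor$.
\end{proof}

\subsection*{From Theorem~\ref{thm:an} to Theorem~\ref{thm:main}}
We follow \cite[\S2]{LMPS}. For $R\subseteq\{1,\dots,d\}$, let $A_R$ consist of those $a\in A$ with $a_i>k$ exactly for $i\in R$. Let $B_R$ consist of those $b\in A+A$ with $b_i>2k$ exactly for $i\in R$. Since $A_\emptyset=[n]^d$ and $B_\emptyset=[2n-1]^d$, it suffices to prove $|B_R|\ge F_{d,k}|A_R|$ when $r=|R|\ge1$.

Let $A_R(u),B_R(w)\subset\Z^r$ be the fibres over $u\in[n]^q$ and $w\in[2n-1]^q$, where $q=d-r$. Then $x_u=|A_R(u)|^{1/r}$ is decreasing. As $A+A$ is a down-set and $A\supseteq[n]^d$, the fibre $B_R(u+v)$ contains
\[
A_R(u)+A_R(v)-\{0,1\}^r,\qquad A_R(u)+k\one\qquad\text{and}\qquad A_R(v)+k\one .
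\]
We now use the discrete Brunn--Minkowski inequality of Green and Tao \cite{GT}, in the form given in \cite[\S2]{LMPS}: for finite non-empty $X,Y\subset\Z^r$,
\[
|X+Y+\{0,1\}^r|^{1/r}\ge|X|^{1/r}+|Y|^{1/r}.
\]
It follows that $|B_R(u+v)|^{1/r}\ge x_u+x_v$, whether or not the fibres are empty. So $|B_R(w)|\ge y_w^r$, and Theorem~\ref{thm:an} gives what we need.

\section{Preliminary inequalities: Diagonals, Corners and Axes}

We keep the notation of Theorem~\ref{thm:an} and write $F=F_{d,k}$. Since $x$ is decreasing, so is $y$. By homogeneity we assume $x_0=1$. Put
\[
f_u=x_u^r,\qquad X_z=\sum_{z(u)=z}f_u,\qquad Y_z=\sum_{z(w)=z}y_w^r,\qquad S=\sum_zY_z,\qquad G(z)=n^z+2^{d-z}-1.
\]
Our goal is $S\ge F\sum_zX_z$. Note that $F\le2\lambda^{d-1}$, and that $F\le G(z)$ for $0\le z\le d$, because $G(d)\ge G(d-1)$.

The two decompositions from the introduction give the Diagonal Inequality (DI) and the Corner Inequality (CI). Write $w^-=(w-k\one)_+$.

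\begin{lemma}[DI and CI]\label{lem:dc}
We have $y_w^r\ge2^rf_{\lceil w/2\rceil}$ and $y_w^r\ge f_{w^-}$. Consequently,
\[
Y_i\ge2^{d-i}X_i\qquad\text{and}\qquad Y_i\ge U_i:=\sum_{z(w)=i}f_{w^-}=\sum_{z\ge i}\binom zik^{z-i}X_z.
\]
In particular, $S\ge\sum_iU_i=\sum_zn^zX_z$.
\end{lemma}
\begin{proof}
Use $w=\lfloor w/2\rfloor+\lceil w/2\rceil$ and $w=w^-+(w-w^-)$. Each $u$ equals $\lceil w/2\rceil$ for $2^{q-z(u)}$ vectors $w$, all having the same zero coordinates as $u$. Also, $u=w^-$ means that $w_i=u_i+k$ when $u_i>0$, and $w_i\in[n]$ when $u_i=0$.
\end{proof}

The next two lemmas extend \cite[Lemma 3.3]{LMPS} and the case $r=1$ of \cite[Lemma 3.1]{LMPS}.

\begin{lemma}[Redistribution]\label{lem:red}
For $0\le z<q$ we have $k(z+1)X_{z+1}\ge(q-z)X_z$.
\end{lemma}
\begin{proof}
Replacing one of the $q-z$ non-zero coordinates of $u$ by zero does not decrease $f_u$. Each vector with $z+1$ zeros arises in $k(z+1)$ ways.
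\end{proof}

\begin{lemma}[Averaging]\label{lem:avg}
If $r=1$, then $S\ge2\lambda^{d-1}\sum_uf_u$.
\end{lemma}
\begin{proof}
For each coordinate $i$ independently, choose a rule for splitting $w_i$. Take $(\lfloor w_i/2\rfloor,\lceil w_i/2\rceil)$ with probability $k/n$, and $((w_i-k)_+,\min(w_i,k))$ with probability $1/n$. Then swap the two entries with probability $1/2$.

As $w_i$ ranges over $[2n-1]$, the values $0,\dots,k$ occur with total multiplicities $(3,4,\dots,4,3)$ under the first rule and $(n+1,2,\dots,2,n+1)$ under the second. Both weighted averages equal $2\lambda$. So each value occurs in each entry $\lambda$ times in expectation. By independence, the expectation of $\sum_w(x_{u(w)}+x_{v(w)})$ is $2\lambda^q\sum_ux_u$.
\end{proof}

\begin{lemma}[Axis]\label{lem:axis}
If $q=1$ and $1\le k\le2^{r-2}$, then
\[
\sum_{w=1}^{2k}y_w^r\ge k+(2^{r+1}-1)\sum_{i=1}^kf_i.
\]
\end{lemma}
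\begin{proof}
Let $b\in[n]$ be maximal such that $f_i\ge f_{i-1}/9$ for all $1\le i\le b$. For these $i$,
\[
(x_{i-1}+x_i)^r\ge2^r\sqrt{f_{i-1}f_i}\ge2^rf_i+2^{r-2}(f_{i-1}-f_i)\ge2^rf_i+k(f_{i-1}-f_i).
\]
For $i>b$ we have $f_i\le f_b/9$, so the binomial theorem and AM--GM give
\[
(x_b+x_i)^r\ge f_b+f_i+(2^r-2)\sqrt{f_bf_i}\ge f_b+(2^{r+1}-2)f_i.
\]
The pairs $(i-1,i),(i,i)$ for $1\le i\le b$ and $(b,i),(i,k)$ for $b<i\le k$ have sums $1,\dots,2k$. Hence the left-hand side is at least
\[
2^{r+1}\sum_{i=1}^bf_i+k(1-f_b)+(k-b)f_b+(2^{r+1}-1)\sum_{i>b}f_i.
\]
Since $\sum_{i=1}^bf_i\ge bf_b$, the lemma follows.
\end{proof}

We also record that $((1+t)^r-1)/t^r$ is non-increasing in $t>0$, so that
\begin{equation}\label{eq:light}
(1+t)^r-1\ge\big((1+1/\tau)^r-(1/\tau)^r\big)\,t^r\qquad(0\le t\le\tau).
\end{equation}

Theorem~\ref{thm:an} is trivial for $q=0$ and follows from Lemma~\ref{lem:avg} for $r=1$. For $k=1$ it is \cite[Theorem 1.2]{LMPS}, which is the same inequality with constant $C_d=F_{d,1}$. From now on $q\ge1$, $r\ge2$ and $n\ge3$, and asymptotic notation refers to $\max(d,k)\to\infty$.

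\section{Proof of Theorem~\ref{thm:an} when $n\le2^{0.7d}$}

Here $d\to\infty$. Let $H=\min_{0\le z\le d}G(z)$, so that $H\ge F$ and $2^{d/2}\le H\le G(1)<2^d/1.1$. Define the integer $p$ by
\begin{equation}\label{eq:p}
2^{d-p}\le1.1H<2^{d-p+1}.
\end{equation}
Then $1\le p<d/2+1$. From $H\le G(p+1)<n^{p+1}+0.55H$ we obtain
\begin{equation}\label{eq:np}
n^{p+1}>0.45H.
\end{equation}
In particular, $n\to\infty$ if $p$ is bounded. Fix an absolute constant $q_0\ge2$ such that
\begin{equation}\label{eq:q0}
q-p-1\ge160(p+2)^2(2/3)^p\qquad\text{whenever }q\ge\max(p+2,q_0).
\end{equation}
This is possible because the right-hand side tends to $0$ as $p\to\infty$.

\subsection{Case $q\ge\max(p+2,q_0)$}
Let $\theta_i=2^{i-p+1}/1.1$ for $i<p$, and $\theta_i=1$ for $i\ge p$. Bound $Y_i$ using DI with weight $\theta_i$ and CI with weight $1-\theta_i$. This gives $S\ge\sum_zW_zX_z$, where
\[
W_z=\theta_z2^{d-z}+V_z,\qquad V_z=\sum_{i\le z}\binom zik^{z-i}(1-\theta_i).
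\]
By \eqref{eq:p}, $W_z\ge H$ for $z<p$. Since $\theta_i\le2^{i-p+1}$ and $n\ge3$,
\begin{equation}\label{eq:def}
n^z-V_z\le2^{1-p}(n+1)^z\le4(2/3)^pn^z\qquad(z\le p+2).
\end{equation}
Thus $W_z\ge H-4(2/3)^pn^z$ for $z\in\{p,p+1\}$.

We claim that $V_{p+2}\ge H+n^{p+2}/20$. If $p\ge20$, then $V_{p+2}\ge0.99n^{p+2}$ by \eqref{eq:def}, and $H<0.75n^{p+2}$ by \eqref{eq:np}. If $p<20$, then $n\to\infty$, so $H=o(n^{p+2})$, while the term $i=0$ gives $V_{p+2}\ge k^{p+2}/11$. This proves the claim. As $V_z$ is increasing, $W_z\ge H$ for all $z\ge p+2$.

Finally, Redistribution and \eqref{eq:q0} show that for $z\in\{p,p+1\}$,
\[
\frac{n^{p+2}}{40}X_{p+2}\ge\frac{q-p-1}{40(p+2)^2}\,n^zX_z\ge4(2/3)^pn^zX_z.
\]
So the surplus at $p+2$ covers both deficits, and $S\ge H\sum_zX_z$.

\subsection{A bound for the remaining cases}
Suppose that $q<\max(p+2,q_0)$. Then $H\le2^{q_0+r}$ by \eqref{eq:p}, so $r\to\infty$. Let $E_w=y_w^r-f_{w^-}\ge0$ be the excess in CI, and put
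\[
\alpha_u=(1+x_u)^r-1,\qquad\beta_u=\big((2x_u)^r-1\big)_+.
\]
Since $f\le1$, we have $E_u\ge\alpha_u$ for $u\in[n]^q$, and $E_w\ge\beta_{\lceil w/2\rceil}$ for all $w$. Applying \eqref{eq:light} with $\tau=3/4$ for the first assertion, we find that
\begin{equation}\label{eq:dich}
\alpha_u\ge1000Hf_u\ \text{ if }x_u<\tfrac34,\qquad\beta_u\ge(1-o(1))2^rf_u\ \text{ if }x_u\ge\tfrac34.
\end{equation}
For $z<p$ we have $2^{d-z}>1.1H$, and therefore
\begin{equation}\label{eq:low}
0.99\sum_{z(w)=z}E_w\ge\sum_{z(u)=z}\big(0.01\,\alpha_u+0.98\cdot2^{q-z}\beta_u\big)\ge HX_z.
\end{equation}

\subsection{Case $q<\max(p+2,q_0)$ and $q\ne p+1$}
For $z<p$, \eqref{eq:low} gives $Y_z\ge U_z+HX_z$. For $z\ge p$ we use DI. In the resulting bound for $S$, the coefficient of $X_z$ is at least $H$ for $z<p$, and for $z\ge p$ it is
\[
2^{d-z}+\sum_{i<p}\binom zik^{z-i}.
\]
At $z=p$ this equals $G(p)\ge H$, which settles the case $q\le p$.

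Otherwise $p+2\le q<q_0$, so $p$ is bounded, $k\to\infty$ and $H=O(k^{p+1})$. The coefficient at $z=p+1$ is $G(p+1)-(p+1)k$, and for $z\ge p+2$ it is at least $k^{p+2}\ge H+k^{p+2}/2$. We are done by Redistribution, since $p\ge1$ gives
\[
\frac{k^{p+2}}2X_{p+2}\ge\frac{k^{p+1}}{2(p+2)}X_{p+1}\ge(p+1)kX_{p+1}.
\]

\subsection{Case $q=p+1$}
We start from the identity $S=\sum_zn^zX_z+\sum_wE_w$. The vectors $u$ with $z(u)<p$ are accounted for by \eqref{eq:low}, which leaves $0.01E_w$ unused for every $w$ with $z(w)<p$. The other vectors lie on the coordinate axes. Relabel so that $x_{e_1}\ge x_{e_i}$ for all $i$.

Consider first the origin and the first axis, and let $m=\sum_{b=1}^kf_{be_1}\in[0,k]$. We have $G(z)\ge2^{d-1}$ for $z\le1$, and $G(z)\ge\max(n^2,2^{d/2})$ for $z\ge2$. Hence $H/n\to\infty$, and as $2^{r+2}>H$, Lemma~\ref{lem:axis} applies to this axis. It gives $\sum_{b=1}^{2k}E_{be_1}\ge(2^{r+1}-2)m$. Since $E_0=2^r-1$, these points contribute at least
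\[
G(p+1)+(n^p+2^{r+1}-2)m
\]
to $S$. This is linear in $m$. It is at least $F$ when $m=0$, and it equals $n\lambda(n^p+2^r-1)\ge nF$ when $m=k$. So it is at least $F(1+m)$, as required.

Now let $u=be_i$ with $i\ge2$ and $1\le b\le k$. The vector $w=e_1+u$ has $z(w)=p-1$ and $y_w\ge x_{e_1}+x_u\ge2x_u$, so $E_w\ge\beta_u$. Distinct $u$ give distinct $w$. On the $i$-th axis itself, use $E_u\ge\alpha_u$ with weight $0.001$, and $E_w\ge\beta_{\lceil w/2\rceil}$ with weight $0.999$. In total, $u$ receives
\[
n^pf_u+0.001\,\alpha_u+(1.998+0.01)\beta_u.
\]
By \eqref{eq:dich}, this is at least $Hf_u$ if $x_u<3/4$, and at least $(n^p+2^{r+1})f_u\ge G(p)f_u$ otherwise. This completes the proof for $n\le2^{0.7d}$.

\section{Proof of Theorem~\ref{thm:an} when $n>2^{0.7d}$}

Here $n\to\infty$, while $d$ may or may not be bounded. Put
\[
h_0=\frac1{2n},\qquad\eta=\frac1{10d^2},\qquad\omega(t)=(1-t)^{q-1}.
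\]

\subsection{An inequality along rays}
Condition (a) below describes ordinary midpoints, and condition (b) describes the gain from the lattice. In Step 1 we use the classical device of iterating midpoints to pass from approximate midpoint concavity to approximate concavity. Related iterations appear in the stability work \cite{HST}.

\begin{lemma}[Ray]\label{lem:ray}
Let $n>2^{0.7d}$ be sufficiently large. Let $\xi:[0,1)\to[0,1]$ be non-increasing with $\xi(0)=1$, and let $\zeta$ be a measurable function on $[h_0,1)$ such that
\begin{enumerate}
\item[(a)] $2\zeta(t)\ge\xi(t')+\xi(t'')$ whenever $t'+t''\ge2t$;
\item[(b)] $2\zeta(t)\ge\xi(t)+\xi(t-h_0)$.
\end{enumerate}
Let $0<h\le\min(h_0,\,1.1\cdot2^{-d})$. If $q=1$, assume also that $h\le2^{-d-1}$ or $\xi(1/25)\ge1/3$. Then
\[
\Delta:=\int_{h_0}^1(\zeta^r-\xi^r)\,\omega\ \ge\ h\big(1+\eta-(d-1)I\big),\qquad\text{where }I=\int_0^1\xi^r\omega .
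\]
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. We may assume that $d$ is fixed or that $d\to\infty$. The integrand of $\Delta$ is non-negative by (a), so
\begin{equation}\label{eq:contra}
\Delta<(1+\eta)h\qquad\text{and}\qquad(d-1)I<1+\eta.
\end{equation}
Choose parameters as follows; in both cases $h_0\le\eps=o(1)$.
\[
\begin{array}{c|ccc}
&\eps&\mathcal R&T\\\hline
d\text{ fixed}&(2h_0)^{1/d}&[0,1-\eps]\times[0,1]&1-\eps^{1/3}\\
d\to\infty&d^{-10}&[0,1/4]\times[0.65,1]&1/100
\end{array}
\]

\emph{Step 1: approximate concavity.} Call $(t,s)\in[0,1)\times[0,1]$ \emph{$\delta$-good} if $\xi((t-\delta)_+)\ge s-\delta$. Suppose that two points are $\delta'$-good and $\delta''$-good, with $\delta=(\delta'+\delta'')/2\le6\eps$, and that their midpoint $(t,s)$ lies in $\mathcal R$. We claim that $(t,s)$ is $(\delta+2\eps)$-good.

If not, then $t-\delta>2\eps$ and $s-\delta>2\eps$. On $[t-\delta-\eps,t-\delta]$ we have $\xi<s-\delta-\eps$, while $\zeta\ge s-\delta$ by (a). Hence $\Delta\ge\eps^2(s-\delta)^{r-1}(1-t)^{q-1}$. This is at least $\eps^d=2h_0$ for fixed $d$, and at least $d^{-20}0.6^d$ for $d\to\infty$. Both bounds contradict \eqref{eq:contra}, which proves the claim.

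Now take a segment in $\mathcal R$ with $2\eps$-good endpoints. Each interior dyadic point is the midpoint of an endpoint and a dyadic point with smaller denominator. By induction all dyadic points are $6\eps$-good, so all points are $7\eps$-good. Thus, if the segment is the graph of $\ell$ over $[t_1,t_2]$,
\begin{equation}\label{eq:chord}
\xi(t)\ge\ell(t+7\eps)-7\eps\qquad(t_1\le t\le t_2-7\eps).
\end{equation}

\emph{Step 2: the slope.} For fixed $d$, put $\sigma=1$ and $P=(1-\eps,0)$. For $d\to\infty$, put
\[
\sigma=\inf\Big\{\frac{1-s}t:\ 0<t\le\tfrac12,\ \tfrac13\le s\le\tfrac12,\ \xi(t)\ge s\Big\}\in[1,\infty].
\]
We first show that $\sigma\le20$. By (a), $\zeta\ge1/2$ on $[h_0,1/2)$. If $\sigma>20$, then $\xi<1/3$ on $[1/30,1/2]$, and so
\[
\Delta\ge2^{-d}\big(1-(2/3)^r\big)\frac{(29/15)^q-1}q.
\]
For $q\ge2$ this exceeds $1.3\cdot2^{-d}$, because $q$ or $r$ is large. For $q=1$ it exceeds $0.9\cdot2^{-d}$, and our assumption forces $h\le2^{-d-1}$. Either way \eqref{eq:contra} is contradicted.

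Still for $d\to\infty$, choose $(t,s)$ attaining the infimum up to $\eps$, and let $P$ be the midpoint of $(t,s)$ and $(0,1)$. Then $P$ lies in $\mathcal R$, is $2\eps$-good, and has first coordinate at least $1/81$.

In both cases, \eqref{eq:chord} for the segment from $(0,1)$ to $P$ gives
\begin{equation}\label{eq:line}
\xi(t)\ge1-\sigma t-O(\eps)\qquad(0\le t\le T).
\end{equation}
So $(t-h_0,\xi(t-h_0))\in\mathcal R$ for $h_0\le t\le T$, and we can apply \eqref{eq:chord} to the segment joining this point to $P$. For $d\to\infty$ we get $\xi(t-h_0)-\xi(t)=O(\eps)$, where $\xi(t)\ge0.79$. For fixed $d$ we get $\xi(t-h_0)-\xi(t)=O(\eps^{2/3})$, where $\xi(t)\ge\eps^{1/3}/2$. Hence
\begin{equation}\label{eq:smooth}
\big(\xi(t)/\xi(t-h_0)\big)^r=1-o(\eta)\qquad(h_0\le t\le T).
\end{equation}

Write $\kappa=\sigma-1$. When $d\to\infty$, the definition of $\sigma$ gives $\xi(t)\le\max(1/3,1-\sigma t)$ for $1/(2\sigma)<t<1/2$. On this interval $t>T$, $\zeta\ge1/2$ and $\omega\ge2^{1-q}$. Substituting $s=2\sigma t-1$, we obtain
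\begin{equation}\label{eq:macro}
\int_T^1(\zeta^r-\xi^r)\,\omega\ge hg,\qquad\text{where }g=\frac1{1.1\,\sigma}\int_0^\kappa\big(1-\max(2/3,1-s)^r\big)\,ds.
\end{equation}
This also holds for fixed $d$, when $g=0$.

\emph{Step 3: the gain from the lattice.} Let $\phi(t)=(1-t^2)\omega(t)$, which decreases from $1$ to $0$. We first check that
\begin{equation}\label{eq:tail}
\phi(T-h_0)\,\xi(T-h_0)^r=o(\eta).
\end{equation}
If $d$ is fixed, or if $d\to\infty$ and $q\ge d/2$, the first factor is $o(\eta)$. Let $d\to\infty$ and $q<d/2$. The second factor is $o(\eta)$ unless $\xi(T-h_0)\ge1-d^{-1/2}$. In that event, \eqref{eq:chord} for the segment from $(0,1)$ to $(T-h_0,\xi(T-h_0))$ gives $\xi^r=1-o(1)$ on $[0,d^{-3/4}]$. Then $I\ge(2-o(1))/d$, contrary to \eqref{eq:contra}.

For $a\ge b>0$ we have $(\frac{a+b}2)^r-b^r\ge\frac12(b/a)^{r-1}(a^r-b^r)$. Thus (b) and \eqref{eq:smooth} give
\[
\int_{h_0}^T(\zeta^r-\xi^r)\,\omega\ge\big(\tfrac12-o(\eta)\big)L,\qquad L=\int_{h_0}^T\phi(t)\big(\xi(t-h_0)^r-\xi(t)^r\big)dt\ge0.
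\]
Changing variables,
\begin{align*}
L&=\int_0^{h_0}\phi(t+h_0)\xi(t)^r\,dt+\int_{h_0}^{T-h_0}\big(\phi(t+h_0)-\phi(t)\big)\xi(t)^r\,dt-\int_{T-h_0}^T\phi\,\xi^r\\
&\ge h_0\Big(1+\int_0^1\phi'\xi^r-o(\eta)\Big).
\end{align*}
Here we used \eqref{eq:line}, \eqref{eq:tail}, $\phi'\le0$, $|\phi''|=O(d^2)$ and $d^2h_0=o(\eta)$. Set
\[
\psi=(d-1)\omega+\tfrac12\phi'=\Big(r-1+\frac{q+1}2(1-t)\Big)\omega,\qquad J(\sigma)=\int_0^1(1-\sigma t)_+^r\,\psi(t)\,dt.
\]
The function $\psi$ is non-increasing and $0\le\psi\le d\omega$. So \eqref{eq:line} and $(1-T)^d=o(\eta)$ imply $\int\xi^r\psi\ge J(\sigma)-o(\eta)$. Since $L/h\ge L/h_0$, adding \eqref{eq:macro} yields
\[
\Delta/h+(d-1)I\ge\tfrac12+J(\sigma)+g-o(\eta).
\]
We will therefore reach a contradiction once we show that
\begin{equation}\label{eq:goal}
J(\sigma)+g\ge\tfrac12+2\eta.
\end{equation}

\emph{Step 4: proof of \eqref{eq:goal}.} Direct integration gives
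\[
J(1)=\frac{r-1}d+\frac{q+1}{2(d+1)}=\frac12+\eta_0,\qquad\eta_0=\frac{(r-2)d+2(r-1)}{2d(d+1)}\ge\frac1{d(d+1)}.
\]
This settles the case of fixed $d$, so let $d\to\infty$. As $\psi$ is non-increasing, $J(\sigma)\ge J(1)/\sigma$. By convexity we also have $J(\sigma)\ge J(1)-\kappa\Lambda$, where
\[
\Lambda=r\int_0^1t(1-t)^{r-1}\psi(t)\,dt\le\frac{r(d+r-1)}{2d(d-1)}\le\frac rd.
\]
Recall that $0\le\kappa\le19$. There are four cases.
\begin{itemize}
\item If $\kappa\le0.1$ and $r\ge3$, then $\eta_0-\kappa\Lambda\ge\frac r{6(d+1)}-\frac r{10d}\ge2\eta$.
\item If $\kappa\le0.1$ and $r=2$, then $g\ge\frac34\kappa^2$, $\eta_0-2\eta\ge\frac34d^{-2}$ and $\Lambda=(1+o(1))/d$. By AM--GM, $g+\eta_0-2\eta\ge\frac32\kappa/d\ge\kappa\Lambda$.
\item If $\kappa>0.1$ and $r<100$, then $g$ exceeds a positive absolute constant, while $\kappa\Lambda=O(1/d)$.
\item If $\kappa>0.1$ and $r\ge100$, the integral in \eqref{eq:macro} is at least $\kappa(1-(2/3)^r)-\frac1{r+1}\ge0.89\kappa$. Hence $J(\sigma)+g\ge(0.5+0.8\kappa)/(1+\kappa)\ge0.52$.
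\end{itemize}
In each case \eqref{eq:goal} holds.
\end{proof}

\subsection{Integrating over the rays}
Call $x$ \emph{exceptional} if $q=1$, $n<2^d$ and $x_{\lfloor n/25\rfloor}<1/3$.

\begin{lemma}\label{lem:int}
If $x$ is not exceptional and $0<c\le\min(2^{d-1}/n,\,1.1)$, then
\[
S\ge\sum_z\Big(2^{d-z}+c\big((1+\eta)nz-(d-1)\big)\Big)X_z.
\]
\end{lemma}
\begin{proof}
For real $v\in[0,n)^q$ put $\tilde x(v)=x_{\lfloor v\rfloor}$. For $v\in[\frac12,n)^q$ put $w(v)=\lfloor2v\rfloor-\one\in[2n-1]^q$ and $\tilde y(v)=y_{w(v)}/2$. Then
\begin{equation}\label{eq:floor}
\lceil w(v)/2\rceil=\lfloor v\rfloor\qquad\text{and}\qquad\lfloor w(v)/2\rfloor=\lfloor v-\tfrac12\one\rfloor .
\end{equation}
Each $w$ equals $w(v)$ on a cube of volume $2^{-q}$, so
\begin{equation}\label{eq:D}
S-\sum_z2^{d-z}X_z=\sum_w\big(y_w^r-2^rf_{\lceil w/2\rceil}\big)=2^d\int_{[\frac12,n)^q}(\tilde y^r-\tilde x^r).
\end{equation}

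Almost every point of $[0,n)^q$ is uniquely of the form $v(t)=b+t(n\one-b)$, where $0\le t<1$ and $b$ lies on one of the $q$ facets $\{b_i=0\}$. The volume element is $n\omega(t)\,dt\,db$, where $db$ is the unit mass at $0$ if $q=1$. The cube $[\frac12,n)^q$ corresponds to $t\ge h_0$.

Put $\xi_b(t)=\tilde x(v(t))$ and $\zeta_b(t)=\tilde y(v(t))$. If $t'+t''\ge2t$, then $\lfloor v(t')\rfloor+\lfloor v(t'')\rfloor\ge w(v(t))$, so (a) holds because $y$ is decreasing. Since $v(t-h_0)\ge v(t)-\frac12\one$, condition (b) follows from \eqref{eq:floor}.

Apply Lemma~\ref{lem:ray} with $h=2^{-d}c$, after dividing by $\xi_b(0)$. (If $\xi_b(0)=0$, the bound below is trivial.) Its extra hypothesis for $q=1$ holds because $x$ is not exceptional. We obtain
\[
\int_{h_0}^1(\zeta_b^r-\xi_b^r)\,\omega\ge2^{-d}c\Big((1+\eta)\,\xi_b(0)^r-(d-1)\int_0^1\xi_b^r\,\omega\Big).
\]
Now integrate over $b$ and use \eqref{eq:D}, together with the identities
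\[
\int\xi_b(0)^r\,db=\sum_zzX_z,\qquad n\iint\xi_b^r\,\omega\,dt\,db=\sum_zX_z.\qedhere
\]
\end{proof}

\subsection{Case $x$ not exceptional and $n\ge2^{d-1}/1.1$}
Take $c=2^{d-1}/((1+\eta)n)$ in Lemma~\ref{lem:int}. Since $2^{-z}\ge1-z/2$ for integers $z\ge0$, every coefficient is at least
\[
2^d\Big(1-\frac{d-1}{2(1+\eta)n}\Big)\ge2^d\Big(1-\frac{d-1}{2n}+\frac{(d-1)^2}{8n^2}\Big)\ge2\lambda^{d-1}\ge F.
\]
The first inequality here holds because $n\ge3d^3$.

\subsection{Case $x$ not exceptional and $n<2^{d-1}/1.1$}
Now $d\to\infty$. Let $\theta=2^d/n^2\le2^{-0.4d}$. Combine Lemma~\ref{lem:int} for $c=1.1$, with weight $1-\theta$, and CI, with weight $\theta$. The coefficient of $X_z$ is at least
\[
W_z=(1-\theta)\big(2^{d-z}+1.1(nz-d)\big)+\theta n^z.
\]
We have $G(1)<0.96\cdot2^d\le W_0$. Since $\theta2^d\le2^{0.6d}=o(n)$, we have $W_1\ge2^{d-1}+n>G(1)$. For $z\ge2$ we have $W_z\ge\theta n^2=2^d$. So every coefficient is at least $G(1)\ge F$.

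\subsection{Case $x$ exceptional}
Again $d\to\infty$, and $r=d-1$. Let $a$ be the last index with $x_a\ge1/3$. Then $a<n/25$, so $2a\le\min(k,2^{r-2})$. Put
\[
m'=\sum_{i=1}^af_i,\qquad m''=\sum_{i>a}f_i,\qquad M=\sum_{w=1}^{2k}y_w^r.
\]
If $a\ge1$, apply Lemma~\ref{lem:axis}, with $2a$ in place of $k$, to the sequence $(x_0,\dots,x_a,0,\dots,0)$. For this sequence the terms with $w>2a$ add up to exactly $m'$. Hence $\sum_{w=1}^{2a}y_w^r\ge2a+(2^{r+1}-2)m'$, which is also true for $a=0$. Next, $y_w\ge1+x_w$ for $w\le k$. Using \eqref{eq:light} with $\tau=1/3$ for the second bound, we get
\[
M\ge k+(2^{r+1}-2)m'\qquad\text{and}\qquad M\ge k+(4^r-3^r)m''.
\]
Average these, giving weight $2^{r+1}/(4^r-3^r)$ to the second. For large $r$ the result is $M\ge k+(2^{r+1}-7)(m'+m'')$. Therefore
\[
S=2^r+M\ge G(1)+(2^d-7)(m'+m'').
\]
Finally, $G(1)\ge F$, and since $n<2^d$ we have $F\le2^d(1-2^{-d-1})^{d-1}\le2^d-7$ for large $d$. This completes the proof of Theorem~\ref{thm:an}, and hence of Theorem~\ref{thm:main}.\qed

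\section{Concluding Remarks}

The terms of $F_{d,k}$ with both $j\ge1$ and $l\ge1$ cannot be discarded for $k>1$. Let $r$ be large and odd, and take $d=r+2$ and $k=\lfloor2^{r/2}\rfloor$. The term $\lambda(k+2^r)$, which corresponds to $(1,1,r)$, satisfies
\[
G(1)-\lambda(k+2^r)=\frac{2^r-k^2}n,\qquad G(2)-\lambda(k+2^r)=\frac kn\,(k^2+k+1-2^r).
\]
Both differences are positive when the fractional part of $2^{r/2}$ is less than $1/2$, and then this term is smaller than every term with $j=0$ or $l=0$. This happens infinitely often, since $\sqrt2$ has infinitely many binary digits equal to $0$.

For boxes with unequal sides, sets of the form \eqref{eq:ex} need not be extremal. For $[4]\times[L]^2$, the best of them has doubling tending to $7$ as $L\to\infty$. However, adding $\bigcup_{i=0}^2\{i\}\times[(3-i)M]^2$ to the box gives a set whose doubling tends to $91/14=13/2$ as $M\to\infty$. An exact version of Proposition~\ref{prop:two} would have to take such pyramids into account.

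The main question left open is whether $C_{d,k}=F_{d,k}$ for the finitely many pairs with $\max(d,k)<N$. This is true for $k=1$ by \cite{LMPS}, and for $d\le2$ by Lemma~\ref{lem:avg}, and we know of no counterexample. The exact value of $K_d$, and the problem for dilated simplices posed in \cite[\S6]{LMPS}, also remain open.

\end{document}
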